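\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\su}{\mathfrak{su}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\newcommand{\ssf}{\mathsf{s}}
\newcommand{\bsf}{\mathsf{b}}
\newcommand{\tsf}{\mathsf{t}}
\newcommand{\psf}{\mathsf{p}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\w}{\wedge}
\newcommand{\lhk}{\mathbin{\lrcorner}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Involutivity for closed $\Gtwo$ solitons]
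      {A short proof of involutivity\\ for closed $\Gtwo$ solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
R.~Bryant showed that the exterior differential system describing
Laplacian solitons of closed $\Gtwo$-structures is involutive,
with Cartan characters $(0,0,1,3,7,15,23,7)$.
An elementary proof is given that does not rely on the Cartan-K\"ahler
analysis of metrics with holonomy~$\Gtwo$.
A Lie derivative bounds the number of independent equations above by~$91$,
and a diagonal rescaling of~$\bbC^3$ bounds it below by~$91$.
The existence of integral elements, the regularity of all their flags,
and the values of the characters follow from the agreement
of the two bounds.
\end{abstract}

\subjclass{53E99, 53C29, 58A15}
\keywords{$G_2$-structures, solitons, Cartan's Test}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

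Conventions follow~\cite{Remarks} for $\Gtwo$-structures
and~\cite{BCGGG} for exterior differential systems.
The proof of the main theorem quotes only the linear algebra
in~\S\ref{ssec: G2} and Cartan's Test, which is stated in~\S\ref{ssec: inv}.

\subsection{$\Gtwo$-structures}\label{ssec: G2}
Given a basis $e_1,\dots,e_7$ of a real vector space~$V$,
write $e^{ij}=e^i\w e^j$, etc., and put
$$
\kappa=e^{23}+e^{45}+e^{67},\qquad
\zeta=(e^2+ie^3)\w(e^4+ie^5)\w(e^6+ie^7).
$$
A $3$-form~$s$ on~$V$ is \emph{definite} if, in some basis,
said to be \emph{adapted} to~$s$, it is given by the first of the formulae
\begin{equation}\label{normal}
s=e^1\w\kappa+\operatorname{Re}\zeta,\qquad
{\ast_s}s=\tfrac12\,\kappa^2-e^1\w\operatorname{Im}\zeta .
\end{equation}
In the second, $\ast_s$ is the Hodge star for which that basis
is oriented and orthonormal.

The following facts are standard~\cite[\S2]{Remarks}.
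The definite forms make up an open $\GL(V)$-orbit in~$\Lambda^3V^*$.
The metric and orientation do not depend on the adapted basis,
so $s\mapsto\ast_s$ is $\GL(V)$-equivariant and real-analytic.
The stabilizer~$\Gtwo$ of~$s$ is transitive on the unit sphere,
so any unit vector is the first member of an adapted basis.
In particular, the identities
\begin{equation}\label{alg}
(v\lhk s)\w s=2\,{\ast_s}(v\lhk s),\qquad
(v\lhk s)\w{\ast_s}s=3\,v\lhk{\ast_s}1
\end{equation}
need only be checked for $v=e_1$, where they follow
from $e_1\lhk s=\kappa$ and $\kappa\w\zeta=0$.

A \emph{$\Gtwo$-structure} on a $7$-manifold~$M$
is a $3$-form~$\sigma$ that is definite at each point.

\subsection{The torsion-free case}
A $\Gtwo$-structure is \emph{torsion-free} when
$\d\sigma=\d({\ast_\sigma}\sigma)=0$.
In establishing the existence of metrics with holonomy~$\Gtwo$,
Bryant~\cite{Holonomy} proved that these equations are involutive,
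with characters $(0,0,0,1,4,10,13,7)$.
He also found seven linear relations between $\d\sigma$
and $\d({\ast_\sigma}\sigma)$ that hold for every $\Gtwo$-structure.

\subsection{Solitons}
The self-similar solutions of the Laplacian flow
$\partial_t\sigma=\Delta_\sigma\sigma$ arise from the following objects.

\begin{definition}
For $\lambda\in\bbR$, a \emph{$\lambda$-soliton} consists of a closed
$\Gtwo$-structure~$\sigma$ and a vector field~$Y$ such that
$\Delta_\sigma\sigma=\lambda\,\sigma+\cL_Y\sigma$.
\end{definition}

In~\cite{Solitons}, Bryant encoded this condition
in a differential ideal~$\cI_\lambda$ and proved that $\cI_\lambda$
is involutive. His proof, the only one known to me, has four inputs:
the seven relations just mentioned; the absence of any further relation
among the $98$ first-order soliton equations; the characters
of the torsion-free system; and the characters of the system
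for a closed and coclosed $2$-form.
The first and third are imported from~\cite{Holonomy},
and the verification of the other two is left to the reader.

This article proves the same theorem without these inputs.
The seven relations are derived in a few lines
(Proposition~\ref{prop: upper}). The other three inputs are replaced by one
inequality (Proposition~\ref{prop: lower}), whose main step
is to rescale the three complex coordinates in~\eqref{normal}.
Neither auxiliary system has to be analyzed,
and no rank has to be computed exactly in advance.

Several ideas are borrowed. The ideal and the theorem are Bryant's,
as is the description of polar spaces by restricting variations of forms
to subspaces~\cite{Holonomy,Calibrated}.
Playing polar ranks against a count of equations is a customary way
to apply Cartan's Test. The closest instance is Conti's argument~\cite{Conti}
for a single form whose variations restrict onto all forms of that degree
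on a hyperplane. The pair $(s,{\ast_s}s)$ lacks the corresponding property,
and for it Conti refers to~\cite{Holonomy}.
The $\SU(3)$-structure on a hyperplane is familiar from the hypersurface
evolution equations of~\cite{Hitchin,Nonembedding}.
The variation formula~\eqref{variation} is the one underlying Hitchin's
volume functional~\cite{Hitchin}, and Donaldson~\cite{Donaldson} notes that,
for closed~$\sigma$, the seven relations express the diffeomorphism
invariance of that functional.
What is added here is the observation that one family of variations,
parametrized by~$\su(3)$, gives sharp bounds at every step of every flag,
and that these bounds settle the whole soliton system.

\section{An identity and an inequality}

\subsection{The equations in differential forms}
Following~\cite{Solitons}, consider the equations
\begin{equation}\label{system}
\begin{aligned}
\d\beta-\lambda\,\sigma&=0, &\qquad \d\sigma&=0,\\
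\d({\ast_\sigma}\sigma)+\tfrac23\,{\ast_\sigma}\beta
   -\tfrac13\,\beta\w\sigma&=0, &\qquad \d({\ast_\sigma}\beta)&=0
\end{aligned}
\end{equation}
for a $\Gtwo$-structure~$\sigma$ and a $2$-form~$\beta$.
Their left-hand sides are related as follows.

\begin{proposition}\label{prop: upper}
For every $\Gtwo$-structure~$\sigma$, $2$-form~$\beta$, and vector field~$v$,
\begin{equation}\label{identity}
(v\lhk\sigma)\w\bigl(\d({\ast_\sigma}\sigma)
  +\tfrac23\,{\ast_\sigma}\beta-\tfrac13\,\beta\w\sigma\bigr)
=(v\lhk\d\sigma)\w{\ast_\sigma}\sigma .
\end{equation}
\end{proposition}

\begin{proof}
Since $(v\lhk\sigma)\w{\ast_\sigma}\beta=\beta\w{\ast_\sigma}(v\lhk\sigma)$,
the terms containing~$\beta$ cancel by the first identity in~\eqref{alg}.

A rank one endomorphism $\xi\otimes u$ of~$V$ acts infinitesimally on forms by
$\gamma\mapsto\xi\w(u\lhk\gamma)$. For the resulting variation of~$s$,
the second identity in~\eqref{alg} gives
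\begin{equation}\label{variation}
\dot s\w{\ast_s}s=3\,({\ast_s}1)^{\textstyle\cdot}.
\end{equation}
These variations span~$\Lambda^3V^*$, because the orbit of~$s$ is open,
so \eqref{variation} holds for all variations.
Applying it to the flow of~$v$ and using~\eqref{alg} again yields
$$
(\cL_v\sigma)\w{\ast_\sigma}\sigma
=3\,\d(v\lhk{\ast_\sigma}1)
=\d\bigl((v\lhk\sigma)\w{\ast_\sigma}\sigma\bigr).
$$
Now subtract $\d(v\lhk\sigma)\w{\ast_\sigma}\sigma$ from both ends.
\end{proof}

\begin{remark}[Relation with solitons]\label{rem: solitons}
This remark recalls the meaning of~\eqref{system}
and is not needed for Theorem~\ref{thm: main}.
A $2$-form splits uniquely as $\beta=\beta_{14}-Y\lhk\sigma$ with $\beta_{14}$
orthogonal to all forms $v\lhk\sigma$, and then
$\beta_{14}\w\sigma=-{\ast_\sigma}\beta_{14}$ (see~\cite[\S2]{Remarks}).
Hence $\tfrac23\,{\ast_\sigma}\beta-\tfrac13\,\beta\w\sigma
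={\ast_\sigma}\beta_{14}$.
If $\sigma$ is closed, then $\tau=-{\ast_\sigma}\d({\ast_\sigma}\sigma)$
satisfies $\d\tau=\Delta_\sigma\sigma$ and, by~\eqref{identity},
$\tau=\tau_{14}$.
The third equation in~\eqref{system} therefore says that
$\beta=\tau-Y\lhk\sigma$, and the first becomes the soliton equation
for~$(\sigma,Y)$. The fourth follows from the others by differentiation.
Thus solutions of~\eqref{system} correspond exactly to $\lambda$-solitons.
\end{remark}

\subsection{Restriction to subspaces}
Fix a definite $3$-form~$s$ and a $2$-form~$b$ on~$V$.
Let $W=\Lambda^3V^*\oplus\Lambda^2V^*$, a space of dimension~$56$, and let
$$
D:W\to\Lambda^2V^*\oplus\Lambda^3V^*\oplus\Lambda^4V^*\oplus\Lambda^5V^*,
\qquad D(\dot s,\dot b)=(\dot b,\dot s,\dot t,\dot p),
$$
be the derivative at~$(s,b)$ of the map
$(s,b)\mapsto(b,\,s,\,{\ast_s}s,\,{\ast_s}b)$.
For a subspace $F\subset V$, let $r(F)$ be the rank of $w\mapsto D(w)|_F$.
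Here and below, restriction and the wedge and interior products
act on each component of a tuple of forms.

\begin{proposition}\label{prop: lower}
If $\dim F=k\le6$, then $r(F)\ge c_k$, where
$$
(c_0,c_1,\dots,c_6)=(0,0,1,4,11,26,49).
$$
\end{proposition}

\begin{proof}
Choose an adapted basis such that $F$ lies in $P=e_1^\perp\simeq\bbC^3$,
and let $\star$ be the Hodge star of~$P$.
The group~$\SU(3)$ acts on~$P$ preserving $\kappa$ and~$\zeta$.
Use the metric to regard $\su(3)$ as a subspace of~$\Lambda^2P^*$.
Consider three kinds of variation.

First, take $\dot s=0$ and $\dot b=\mu+e^1\w\nu$, with $\mu\in\Lambda^2P^*$
and $\nu\in P^*$. Then $D(\dot s,\dot b)|_P=(\mu,0,0,\star\nu)$,
so the two outer components can be changed at will
without affecting the two inner ones.

Second, $\dot s|_P$ can be any $3$-form on~$P$.

Third, for each $\alpha\in\su(3)$ there is a variation with
$\dot s|_P=0$ and $\dot t|_P=\star\alpha$.
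Indeed, after changing the adapted basis by an element of~$\SU(3)$,
$$
\alpha=a_1\,e^{23}+a_2\,e^{45}+a_3\,e^{67},\qquad a_1+a_2+a_3=0.
$$
In~\eqref{normal}, multiply $e^{2j}$ and~$e^{2j+1}$
by $\exp(-a_j\epsilon/2)$ for $j=1,2,3$.
This leaves $s|_P=\operatorname{Re}\zeta$ unchanged and turns
$({\ast_s}s)|_P=\tfrac12\kappa^2$ into
$$
\exp(a_1\epsilon)\,e^{4567}+\exp(a_2\epsilon)\,e^{2367}
+\exp(a_3\epsilon)\,e^{2345},
$$
whose derivative at $\epsilon=0$ is~$\star\alpha$.

Restricting all three kinds further to~$F$ gives
$$
r(F)\ \ge\ \binom k2+\binom k5+\binom k3
   +\dim\bigl\{(\star\alpha)|_F : \alpha\in\su(3)\bigr\}.
$$
For $F=P$, the right-hand side is $15+6+20+8=49$.
Otherwise, $F$ lies in $P'=P\cap u^\perp$ for some unit vector $u\in P$.
The form $(\star\alpha)|_{P'}$ is the Hodge dual in~$P'$ of $u\lhk\alpha$,
which can be any $1$-form on~$P'$ because $\SU(3)$ is transitive on~$S^5$.
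The last term is therefore~$\binom k4$,
and the sum is $0,0,1,4,11,26$ for $k=0,\dots,5$.
\end{proof}

\section{The exterior differential system}

\subsection{Bryant's ideal}
Let $\pi:X\to M$ be the bundle whose fiber over~$m$ consists of the pairs~$(s,b)$
of a definite $3$-form and a $2$-form on~$T_mM$.
Define forms $\bsf,\ssf,\tsf,\psf,\omega$ on~$X$ by letting their values
at~$(s,b)$ be the $\pi$-pullbacks of
$b$, $s$, ${\ast_s}s$, ${\ast_s}b$, ${\ast_s}1$, respectively.
Let $\cI_\lambda$ be the algebraic ideal generated by the components of
$$
\Upsilon=(\Upsilon_3,\Upsilon_4,\Upsilon_5,\Upsilon_6)
=\bigl(\d\bsf-\lambda\,\ssf,\ \ \d\ssf,\ \
   \d\tsf+\tfrac23\,\psf-\tfrac13\,\bsf\w\ssf,\ \ \d\psf\bigr).
$$
It is closed under~$\d$, since $\d\Upsilon_3=-\lambda\Upsilon_4$ and
$3\,\d\Upsilon_5=2\Upsilon_6-\Upsilon_3\w\ssf-\bsf\w\Upsilon_4$.
A section $(\sigma,\beta)$ of~$X$ pulls $\Upsilon$ back to the left-hand
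sides of~\eqref{system}. By Remark~\ref{rem: solitons}, then,
the sections that are integral manifolds of~$\cI_\lambda$
correspond to the $\lambda$-solitons.
Call a $7$-plane in~$TX$ \emph{admissible} if $\omega$ is nonzero on it.

\subsection{Involutivity}\label{ssec: inv}
Let $E_0\subset E_1\subset\dots\subset E_7=E\subset T_xX$
be integral elements with $\dim E_k=k$.
The \emph{polar space}~$H(E_k)$ is the vector space of those $w\in T_xX$
for which $E_k+\bbR w$ is integral. Denote its codimension by~$c(E_k)$.
Cartan's Test~\cite[Chapter~III, Theorem~1.11]{BCGGG},
which applies to any differential ideal generated in positive degrees,
states that the flag is regular if, near~$E$, the $7$-dimensional
integral elements form a smooth submanifold of~$\Gr(7,TX)$
of codimension $c(E_0)+\dots+c(E_6)$.
The \emph{characters} are then $s_0=c(E_0)$,
$s_k=c(E_k)-c(E_{k-1})$ for $1\le k\le6$, and $s_7=\dim H(E_6)-7$.
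The system is \emph{involutive} if admissible integral elements exist
at every point and each of them has a regular flag.

\begin{theorem}[Bryant~{\cite[Theorem~1]{Solitons}}]\label{thm: main}
For every $\lambda\in\bbR$, the system $(\cI_\lambda,\omega)$ is involutive,
and its characters are
$$
(s_0,s_1,\dots,s_7)=(0,0,1,3,7,15,23,7).
$$
In fact, every flag in every admissible integral element is regular.
\end{theorem}

\begin{proof}
Fix $x=(s,b)\in X$ and put $V=T_{\pi(x)}M$.
Local coordinates on~$M$ give a splitting $T_xX=V\oplus W$, with $W$ vertical,
and the admissible planes at~$x$ are the graphs of the maps $L\in\Hom(V,W)$.
Let $f_1,\dots,f_7$ be any basis of~$V$, and let $F_k$ be the span
of $f_1,\dots,f_k$. By the chain rule, the restriction of~$\Upsilon$
to the graph of~$L$, identified with~$V$, is $\delta(L)+T$, where
$$
\delta(L)=\sum_{i=1}^7 f^i\w D(Lf_i),\qquad
T=\bigl(-\lambda s,\ 0,\ \tfrac23\,{\ast_s}b-\tfrac13\,b\w s,\ 0\bigr).
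$$

Each admissible plane is tangent to a section of~$X$.
By Proposition~\ref{prop: upper}, therefore, $\delta(L)+T$ always lies
in the linear subspace $Q\subset\bigoplus_{j=3}^6\Lambda^jV^*$
of tuples $(\gamma_3,\gamma_4,\gamma_5,\gamma_6)$ such that
$$
(v\lhk s)\w\gamma_5=(v\lhk\gamma_4)\w{\ast_s}s\qquad\text{for all $v\in V$.}
$$
These seven conditions are independent, since $v\mapsto v\lhk s$ is injective.
Thus $Q$ has dimension $35+35+21+7-7=91$,
and it contains both~$T$ and the image of~$\delta$.

Let $B_k$ consist of the elements of the image of~$\delta$
that restrict to zero on~$F_k$. For $k\le6$ and $w\in W$, it contains
$\delta(f^{k+1}\otimes w)=f^{k+1}\w D(w)$, and this element lies in~$B_{k+1}$
exactly when $D(w)|_{F_k}=0$. Hence $\dim(B_k/B_{k+1})\ge r(F_k)$,
and Proposition~\ref{prop: lower} gives
\begin{equation}\label{squeeze}
91=\dim Q\ \ge\ \rank\delta\ \ge\ \sum_{k=0}^6 r(F_k)
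\ \ge\ \sum_{k=0}^6 c_k=91 .
\end{equation}
It follows that $\delta$ maps onto~$Q$ and that $r(F_k)=c_k$ for each~$k\le 6$.
In particular, the solutions of $\delta(L)+T=0$ form a nonempty affine space
of codimension~$91$. Since this holds at every~$x$, and $\delta$ and~$T$
depend smoothly on~$x$, the admissible integral elements form a smooth
submanifold of~$\Gr(7,TX)$ of codimension~$91$.

Finally, let $(E_k)$ be any flag in an admissible integral element~$E$ at~$x$,
and choose the basis so that $E_k$ projects onto~$F_k$.
For $w\in W$ one has $w\lhk\Upsilon=\pi^*D(w)$,
so $w$ lies in~$H(E_k)$ exactly when $D(w)|_{F_k}=0$.
As $E\subset H(E_k)$ and $T_xX=E\oplus W$, this shows that
$c(E_k)=r(F_k)=c_k$ for $k\le 6$. These numbers add up to~$91$,
so the flag is regular by Cartan's Test.
The characters are $c_0=0$, the successive differences of the~$c_k$,
and $s_7=56-49=7$.
\end{proof}

\begin{corollary}
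Every admissible integral element of~$\cI_\lambda$ is tangent to the graph
of a local solution of~\eqref{system}. In particular, there are local
$\lambda$-solitons with any prescribed value of~$(\sigma,\beta)$ at a point.
\end{corollary}

\begin{proof}
In local coordinates on~$M$, the ideal is real-analytic.
For such an ideal, the Cartan-K\"ahler Theorem~\cite[Chapter~III]{BCGGG}
provides an integral manifold tangent to any integral element
that has a regular flag.
\end{proof}

\begin{remark}[The torsion-free system]
Deleting $b$ and~$\lambda$ from the argument turns~\eqref{squeeze} into
$49\ge\rank\delta\ge1+5+15+28=49$.
Thus the involutivity and the characters of the torsion-free system,
which are an input in~\cite{Solitons}, come out as a by-product.
\end{remark}

\begin{remark}[Harmonic coordinates]
To count solitons up to diffeomorphism, Bryant takes $M=\bbR^7$
with coordinates~$u^i$ and adjoins the seven $7$-form equations
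$\d({\ast_\sigma}\d u^i)=0$. The proof above covers this system too.
Append to~$D$ the variations of the $6$-forms ${\ast_s}\d u^i$,
and replace~$Q$ by $Q\oplus(\Lambda^7V^*)^{7}$, of dimension~$98$.
The ranks $r(F_k)$ with $k\le5$ are unchanged.
If $F_6=\ker\xi$, vary $(s,b)$ by the endomorphism $\xi\otimes v$.
By equivariance, the four original components of~$D$ are divisible by~$\xi$,
and so vanish on~$F_6$, while
$$
({\ast_s}\d u^i)^{\textstyle\cdot}
=\xi\w(v\lhk{\ast_s}\d u^i)-\d u^i(v)\,{\ast_s}\xi .
$$
Since $({\ast_s}\xi)|_{F_6}\ne0$, the restrictions of the new components
to~$F_6$ determine~$v$. Hence $r(F_6)\ge49+7$,
and \eqref{squeeze} holds with $98$ at both ends.
The enlarged system is therefore involutive,
with characters $(0,0,1,3,7,15,30,0)$.
The Cauchy data for seven harmonic coordinates account for $14$ functions
of six variables, which leaves the $16$ functions of six variables
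found in~\cite{Solitons}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Holonomy}
R.~L. Bryant, \emph{Metrics with exceptional holonomy},
Ann. of Math. (2) \textbf{126} (1987), 525--576.

\bibitem{Calibrated}
R.~L. Bryant, \emph{Calibrated embeddings in the special Lagrangian and
coassociative cases}, Ann. Global Anal. Geom. \textbf{18} (2000), 405--435.
arXiv:math/9912246.

\bibitem{Remarks}
R.~L. Bryant, \emph{Some remarks on $\Gtwo$-structures},
Proceedings of G\"okova Geometry-Topology Conference 2005,
G\"okova, 2006, 75--109. arXiv:math/0305124.

\bibitem{Nonembedding}
R.~L. Bryant, \emph{Nonembedding and nonextension results in special holonomy},
The many facets of geometry, Oxford Univ. Press, 2010. arXiv:1205.7023.

\bibitem{Solitons}
R.~L. Bryant, \emph{The generality of closed $\Gtwo$ solitons},
2023. arXiv:2305.09772.

\bibitem{BCGGG}
R.~L. Bryant, S.-S. Chern, R.~B. Gardner, H.~L. Goldschmidt,
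and P.~A. Griffiths, \emph{Exterior differential systems},
MSRI Publications, vol.~18, Springer-Verlag, New York, 1991.

\bibitem{Conti}
D.~Conti, \emph{Embedding into manifolds with torsion},
Math. Z. \textbf{268} (2011), 725--751. arXiv:0812.4186.

\bibitem{Donaldson}
S.~Donaldson, \emph{An elliptic boundary value problem for $\Gtwo$ structures},
Ann. Inst. Fourier \textbf{68} (2018), 2783--2809. arXiv:1801.01806.

\bibitem{Hitchin}
N.~Hitchin, \emph{Stable forms and special metrics},
Global differential geometry: the mathematical legacy of Alfred Gray,
Contemp. Math., vol.~288, Amer. Math. Soc., 2001, 70--89.

\end{thebibliography}

\end{document}
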